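\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf\Large Finite Potential Energy for the Ginzburg--Landau Equation\\
without Assuming a Limit at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Brezis, Merle, and Rivi\`ere, two recent works showed that a smooth solution $u:\R^2\to\CC$ of
$$-\Delta u=u(1-|u|^2)$$
with $|u|\to1$ at infinity satisfies $\int_{\R^2}(1-|u|^2)^2\,dx<\infty$. We prove that the limit need not be assumed: this integral is finite if and only if
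$$\liminf_{|x|\to\infty}|u(x)|>0\quad\text{and}\quad\limsup_{|x|\to\infty}|u(x)|=1.$$
In every dimension $n\ge2$, we also identify the entire solutions with $\liminf_{|x|\to\infty}|u(x)|^2>2/3$. They are the constants of modulus one, the planar solutions of finite potential energy, and the Galilean transforms of subsonic Gross--Pitaevskii travelling waves of finite energy. The number $2/3$ cannot be lowered. In particular, for $n\ge3$, every solution with $|u|\to1$ is constant. The proofs combine a Caccioppoli inequality around plane waves, an excess estimate on large scales, and a quasiconformal factorisation of the phase.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Vortices, solitary waves, and uniform flows in superfluids are modelled by smooth solutions $u:\R^n\to\CC$, $n\ge2$, of the Ginzburg--Landau equation
\begin{equation}\label{GL}
-\Delta u=u\left(1-|u|^2\right)\quad\text{in}\quad\R^n.
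\end{equation}
For $n=2$, Brezis, Merle, and Rivi\`ere \cite{bmr} showed that a solution with finite potential energy,
\begin{equation}\label{pot}
\int_{\R^n}\left(1-|u|^2\right)^2dx<\infty,
\end{equation}
satisfies
\begin{equation}\label{lim}
|u(x)|\to1\quad\text{as}\quad|x|\to\infty,
\end{equation}
and that the integral equals $2\pi d^2$, where $d$ is the degree of $u$ at infinity. They asked whether \eqref{lim} implies \eqref{pot}; this is Open Problem 2.5 in \cite{brezis}. Lin, Yang, Yang, Yuan, and Zhang \cite{lyyyz} and, independently, Chen, Wei, Yan, and Yang \cite{cwyy} proved that it does. The planar solutions satisfying \eqref{lim} are now known to include nonradial ones \cite{clwy}, and the stable ones have been classified \cite{lz}. For $n\ge3$, Farina proved that \eqref{pot} forces $u$ to be constant (see \cite{f04} and the account in \cite{cwyy}). He obtained the same conclusion from \eqref{lim} for local minimisers in dimensions $3$ and $4$ \cite{f13}; for recent work on minimisers, see also \cite{gm}.

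The arguments of \cite{lyyyz,cwyy} use \eqref{lim} to make $1-|u|$ and $\nabla u$ small on a whole exterior domain. Our main result needs $|u|$ to approach $1$ only along one sequence of points.

\begin{theorem}\label{t1}
A solution $u\in C^\infty(\R^2;\CC)$ to \eqref{GL} satisfies \eqref{pot} if and only if
\begin{equation}\label{hyp}
\liminf_{|x|\to\infty}|u(x)|>0\quad\text{and}\quad\limsup_{|x|\to\infty}|u(x)|=1.
\end{equation}
\end{theorem}

Our second result holds in all dimensions and involves only the number
$$m:=\liminf_{|x|\to\infty}|u(x)|^2.$$
It has to allow for the \emph{plane waves} $\sqrt{1-|k|^2}\,e^{i(k\cdot x+\alpha)}$, where $|k|<1$ and $\alpha\in\R$, and for their localised perturbations. A \emph{finite energy travelling wave} of the Gross--Pitaevskii equation with velocity $\mathbf c\in\R^n$ is a smooth function $\psi:\R^n\to\CC$ such that
$$i\mathbf c\cdot\nabla\psi+\Delta\psi+\psi\left(1-|\psi|^2\right)=0\quad\text{and}\quad
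\int_{\R^n}\left[|\nabla\psi|^2+\left(1-|\psi|^2\right)^2\right]dx<\infty.$$
It is \emph{subsonic} if $|\mathbf c|<\sqrt2$.

\begin{theorem}\label{t2}
Let $n\ge2$ and let $u\in C^\infty(\R^n;\CC)$ be a solution to \eqref{GL} with $m>2/3$. Then
\begin{equation}\label{concl}
\lim_{|x|\to\infty}|u(x)|^2=m\quad\text{and}\quad\int_{\R^n}\left(m-|u|^2\right)^2dx<\infty.
\end{equation}
Moreover, the following assertions hold.
\begin{enumerate}
\item[\rm(i)] If $m=1$ and $n\ge3$, then $u$ is constant.
\item[\rm(ii)] If $m<1$, then $u(x)=\sqrt m\,e^{ik\cdot x}\psi(\sqrt m\,x)$, where $|k|^2=1-m$ and $\psi$ is a finite energy subsonic travelling wave, possibly constant, with velocity $2k/\sqrt m$. If also $n=2$, then $u$ has degree zero at infinity.
\end{enumerate}
\end{theorem}

Thus a planar solution with $m>2/3$ and nonzero degree satisfies \eqref{pot}. Conversely, every finite energy subsonic wave with nonzero velocity yields a solution as in (ii). Nonconstant waves exist at every speed in $(0,\sqrt2)$, by \cite{maris} for $n\ge3$ and by \cite{glqw} for $n=2$.

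The hypotheses of both theorems are tested by the classical solutions (see \cite{la})
\begin{equation}\label{grey}
u_\kappa(x):=e^{i\kappa x_1}\left[\sqrt{1-3\kappa^2}\,\tanh\left(\sqrt{\frac{1-3\kappa^2}2}\,x_1\right)-i\sqrt2\,\kappa\right],
\qquad0\le\kappa^2<\frac13.
\end{equation}
They have $m=2\kappa^2$ and $\limsup_{|x|\to\infty}|u_\kappa|^2=1-\kappa^2$. Hence, for each $m\in[0,2/3)$, both assertions in \eqref{concl} can fail. The solution $u_0$ shows that the first condition in \eqref{hyp} cannot be dropped. Plane waves show that, in the second condition, no lower bound smaller than $1$ suffices. The value $2/3$ is the Eckhaus threshold for the stability of plane waves \cite{eck}; see also \cite[Proposition 2.2]{glqw}. We assume no stability.

We add two complements. The first is a version of Theorem \ref{t1} in higher dimensions, under a hypothesis in the mean. The second concerns the threshold value in the plane.

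\begin{theorem}\label{t3}
Let $n\ge3$ and let $u\in C^\infty(\R^n;\CC)$ be a solution to \eqref{GL} with $m>0$ and
$\liminf_{R\to\infty}R^{-n}\int_{B_R}(1-|u|^2)^2\,dx=0$. Then $u$ is constant.
\end{theorem}

\begin{theorem}\label{t4}
Let $u\in C^\infty(\R^2;\CC)$ be a solution to \eqref{GL}.
\begin{enumerate}
\item[\rm(i)] If $|u|^2\ge2/3$ on $\R^2$, then $u$ is a plane wave.
\item[\rm(ii)] If $m=2/3$, then $|u(x)|^2\to2/3$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

In the plane, therefore, the value of $m$ forces $|u|$ to have a limit exactly when $m\ge2/3$. We do not decide whether the integral in \eqref{concl} is finite when $m=2/3$, nor whether Theorems \ref{t1} and \ref{t4} hold as stated for $n\ge3$.

The strategy has two parts. First, we show that a solution which is close in the mean to a suitable plane wave on a large ball stays close to it on smaller concentric balls, down to a fixed radius. This rests on a Caccioppoli inequality that needs a lower bound for $|u|$ but no smallness, and on the compactness method of Evans \cite{evans} and Avellaneda--Lin \cite{al}. On balls centred at the origin, the estimate gives the integrability statements.

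Second, we find the plane wave. If $m>2/3$, the rescaled phase converges to a solution of $\dv((1-|\nabla\Theta|^2)\nabla\Theta)=0$, an equation used for small gradients in \cite{cwyy}, and this solution is affine. If only $m>0$ is known, that equation is not available. We then factor the phase through a quasiconformal map, a classical device for planar elliptic equations (see \cite{bers,an,aim}). The factorisation excludes stagnation points far from the origin, so smallness of the phase gradient along one sequence of points propagates to large balls.

The article is arranged as follows. Section \ref{s2} reduces Theorems \ref{t1}--\ref{t3} to three key propositions. Section \ref{s3} contains the Caccioppoli inequality and Section \ref{s4} the excess estimate. Rescaled limits are studied in Section \ref{s5}, and Theorem \ref{t4} is proved in Section \ref{s6}. The quasiconformal argument occupies Section \ref{s7}.

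We close with some notation. The ball with centre $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$, $\Omega_r:=\R^n\setminus\overline{B_r}$. The symbol $\fint$ denotes an average, $\mathrm I$ the identity matrix, and $\nu$ the outer unit normal. We identify $\R^2$ with $\CC$ and write $x^\perp:=(-x_2,x_1)$. The letters $C,c$ denote positive constants that may change at each occurrence. They may depend on $n$, on $u$, and on the ball $\cK$ introduced in Section \ref{s3}, but never on centres or radii. Throughout, $u$ is a smooth solution to \eqref{GL},
$$v:=|u|^2,\quad\text{and}\quad j:=\operatorname{Im}(\overline u\,\nabla u).$$
By \eqref{GL}, on $\R^n$,
\begin{equation}\label{vj}
\Delta v=2|\nabla u|^2-2v(1-v)\quad\text{and}\quad\dv j=0.
\end{equation}

\section{Proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}}\label{s2}

We start with some well-known facts, whose short proof we include.

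\begin{proposition}\label{pmax}
One has $|u|\le1$, and each derivative of $u$ is bounded. For any points $x_l\in\R^n$, a subsequence of $u(x_l+\cdot)$ converges in $C^2_{\rm loc}$ to a solution to \eqref{GL}. If $|u(x_l)|\to1$, then $|u(x_l+\cdot)|\to1$ and $\nabla u(x_l+\cdot)\to0$ locally uniformly.
\end{proposition}

\begin{proof}
The function $z:=(2n+12)R^2(R^2-|x|^2)^{-2}$ satisfies $\Delta z\le2z^2$ in $B_R$ and blows up on $\partial B_R$. At a positive maximum of $v-1-z$, \eqref{vj} would give $\Delta v\ge2v(v-1)>2z^2\ge\Delta z$, which is impossible. Letting $R\to\infty$, we get $v\le1$. Interior elliptic estimates now give the derivative bounds and the compactness.

By \eqref{vj}, $\Delta(1-v)\le2(1-v)$. Hence, by the strong maximum principle, a solution with $v(0)=1$ has $v\equiv1$, and then $\nabla u\equiv0$. Applying this to the limits of $u(x_l+\cdot)$ proves the last assertion.
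\end{proof}

For $k\in\R^n$ with $|k|<1$, the deviation of $u$ from a plane wave with wave vector $k$ is measured by
$$e_k:=|\nabla u-iku|^2+\left(1-|k|^2-v\right)^2.$$
We say that $u$ is \emph{$k$-flat} if $\liminf_{R\to\infty}\fint_{B_R}e_k\,dx=0$. We call $k$ \emph{admissible} if
\begin{equation}\label{adm}
|k|^2<\frac13\quad\text{and}\quad4(\lambda+1)m>4+\lambda(\lambda+4)|k|^2\quad\text{for some }\lambda>0.
\end{equation}
If $m>0$, the admissible vectors form a nonempty open ball centred at $0$. If $m\ge2/3$, the choice $\lambda=2$ shows that this ball is $\{|k|^2<1/3\}$.

The next three propositions are proved in Sections \ref{s4}, \ref{s5}, and \ref{s7}, respectively.

\begin{proposition}\label{pA}
Assume that $m>0$ and that $u$ is $k$-flat for an admissible $k$. Then $1-|k|^2-v$ belongs to $L^2(\R^n)$ and tends to $0$ at infinity. If $k=0$ and $n\ge3$, then $u$ is constant. If $k\ne0$, then $e_k\in L^1(\R^n)$ and, when $n=2$, the degree of $u$ at infinity is zero.
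\end{proposition}

\begin{proposition}\label{pB}
If $m>2/3$, then $u$ is $k$-flat for some $k$ with $|k|^2<1/3$.
\end{proposition}

\begin{proposition}\label{pC}
If $n=2$ and \eqref{hyp} holds, then $u$ is $0$-flat.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
Propositions \ref{pC} and \ref{pA} show that \eqref{hyp} implies \eqref{pot}. Conversely, $1-v$ is Lipschitz by Proposition \ref{pmax}, so it tends to $0$ at infinity if it is square integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The vector $k$ given by Proposition \ref{pB} is admissible. Proposition \ref{pA} yields $m=1-|k|^2$, \eqref{concl}, and (i). If $m<1$, then $k\ne0$, and we define $\psi$ by the formula in (ii). Substitution in \eqref{GL} gives the travelling wave equation with $\mathbf c=2k/\sqrt m$, and $|\mathbf c|^2=4(1-m)/m<2$. The energy of $\psi$ is finite because $e_k\in L^1(\R^n)$. The assertion on the degree is part of Proposition \ref{pA}.
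\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Testing the first equation in \eqref{vj} with a cutoff function, we find that
$$\fint_{B_{R/2}}|\nabla u|^2\,dx\le CR^{-2}+C\fint_{B_R}(1-v)\,dx.$$
By the hypothesis and the Cauchy--Schwarz inequality, $u$ is $0$-flat, and Proposition \ref{pA} applies.
\end{proof}

\section{A Caccioppoli inequality around plane waves}\label{s3}

In this section, we write \eqref{GL} as a system for an amplitude and a phase defined on all of $\R^n$, with the zeros and the circulation of $u$ absorbed into error terms. From now on, we assume that $m>0$.

Fix $R_0\ge1$ such that $v\ge m/2$ on $\Omega_{R_0}$. There, $u=|u|e^{i\vartheta}$ locally. The field $p:=j/v=\nabla\vartheta$ is single-valued, bounded, and curl-free, and
\begin{equation}\label{amp}
\Delta|u|=|u|\left(|p|^2-1+v\right).
\end{equation}
If $n=2$, let $d:=\frac1{2\pi}\int_{\partial B_R}p\cdot\nu^\perp$, $R>R_0$, be the degree at infinity. If $n\ge3$, then $\Omega_{R_0}$ is simply connected; we set $d:=0$ and omit all terms containing $d$. Using a cutoff function, we choose smooth real functions $\rho>0$ and $\theta$ on $\R^n$, with bounded gradients, such that $m/2\le\rho^2\le1$ and
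\begin{equation}\label{ext}
\rho=|u|,\qquad\nabla\theta=p-d\,\frac{x^\perp}{|x|^2}\qquad\text{on }\Omega_{2R_0}.
\end{equation}
Let $F:=\rho^2\nabla\theta-j$. By \eqref{vj} and \eqref{amp}, on $\R^n$,
\begin{equation}\label{sys}
\dv\left(\rho^2\nabla\theta-F\right)=0,\qquad\frac{\Delta\rho}\rho=|\nabla\theta|^2-1+\rho^2+H,
\end{equation}
where the second equation defines $H$, and
$$|F|+|H|\le Cg,\qquad g(x):=(1+|x|)^{-n}+|d|(1+|x|)^{-1}.$$
For $k\in\R^n$, put $q_k:=\nabla\theta-k$ and $h_k:=1-|k|^2-\rho^2$. Then \eqref{sys} becomes
\begin{align}
\dv\left(\rho^2q_k-h_kk-F\right)&=0,\label{e1}\\
\Delta\rho/\rho&=|q_k|^2+2k\cdot q_k-h_k+H.\label{e2}
\end{align}
Define the \emph{excess} and the \emph{error} on $B_r(x)$ by
$$E(x,r;k):=\left[\fint_{B_r(x)}\left(|q_k|^2+h_k^2+|\nabla\rho|^2\right)\right]^{\frac12},
\qquad G(x,r):=\left[\fint_{B_r(x)}g^2\right]^{\frac12}.$$
Note that $G(x,r)\to0$ uniformly in $x$ as $r\to\infty$, and that
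\begin{equation}\label{lipk}
|E(x,r;k)-E(x,r;k')|\le3|k-k'|\quad\text{if }|k|,|k'|\le1.
\end{equation}
On $\Omega_{2R_0}$, we have $e_k=\rho^2|p-k|^2+h_k^2+|\nabla\rho|^2$. Hence $e_k+g^2$ is comparable on $\R^n$ to $|q_k|^2+h_k^2+|\nabla\rho|^2+g^2$. In particular, $u$ is $k$-flat if and only if $\liminf_{R\to\infty}E(0,R;k)=0$.

In what follows, $\cK$ denotes any closed ball of positive radius, centred at $0$, that consists of admissible vectors. Every admissible vector lies in such a ball.

\begin{lemma}\label{lcac}
There exists $C$ such that, for any $k\in\cK$, $x\in\R^n$, $r>0$, and $t\in\R$,
\begin{equation}\label{cac}
E(x,r;k)^2\le\frac C{r^2}\fint_{B_{2r}(x)}\left[(\theta(y)-k\cdot y-t)^2+h_k(y)^2\right]dy+CG(x,2r)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi(y):=\theta(y)-k\cdot y-t$, $q:=q_k=\nabla\varphi$, and $h:=h_k$. Take $\zeta\in C_{\rm c}^\infty(B_{2r}(x))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r(x)$, and $|\nabla\zeta|\le2/r$. Testing \eqref{e1} with $\zeta^2\varphi$ gives
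\begin{equation}\label{c1}
\int\zeta^2\left(\rho^2|q|^2-hk\cdot q\right)=\int\zeta^2F\cdot q-2\int\zeta\varphi\left(\rho^2q-hk-F\right)\cdot\nabla\zeta.
\end{equation}
Since $\nabla(h/\rho)=-[1+(1-|k|^2)\rho^{-2}]\nabla\rho$, testing \eqref{e2} with $\zeta^2h$ gives
\begin{equation}\label{c2}
\int\zeta^2\left[\left(1+\frac{1-|k|^2}{\rho^2}\right)|\nabla\rho|^2+h^2-2hk\cdot q-h|q|^2\right]
=\int\zeta^2hH+2\int\zeta\frac h\rho\nabla\rho\cdot\nabla\zeta.
\end{equation}
Choose $\lambda>0$ and $\mu<m$ such that $4(\lambda+1)\mu>4+\lambda(\lambda+4)|k|^2$ for all $k\in\cK$. Add $\lambda$ times \eqref{c1} to \eqref{c2}. Apart from the term in $|\nabla\rho|^2$, the integrand on the left is $\zeta^2Q$, where
$$Q:=h^2-(\lambda+2)hk\cdot q+\left[(\lambda+1)\rho^2-1+|k|^2\right]|q|^2.$$
We have
$$4\left[(\lambda+1)\rho^2-1+|k|^2\right]-(\lambda+2)^2|k|^2=4(\lambda+1)\rho^2-4-\lambda(\lambda+4)|k|^2,$$
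so $Q\ge c(h^2+|q|^2)$ wherever $\rho^2\ge\mu$. The set $\{\rho^2<\mu\}$ is bounded. On it, $g$ has a positive lower bound, while $h$ and $q$ are bounded. Thus $Q\ge c(h^2+|q|^2)-Cg^2$ on $\R^n$.

By Young's inequality, for any $\ve>0$, the right-hand sides of \eqref{c1} and \eqref{c2} are at most
$$\ve\int\zeta^2\left(|q|^2+h^2+|\nabla\rho|^2\right)+C_\ve\int\left[\left(\varphi^2+h^2\right)|\nabla\zeta|^2+\zeta^2g^2\right].$$
Taking $\ve$ small, we obtain \eqref{cac}.
\end{proof}

\section{Excess estimates and proof of Proposition \ref{pA}}\label{s4}

We first improve the excess from one scale to the next, and then iterate.

\begin{lemma}\label{lstep}
There exist $\tau\in(0,1/4)$ and $C_0\ge1$ with the following property. If $k\in\cK$, $x\in\R^n$, $r\ge C_0$, and $E(x,r;k)\le1/C_0$, then there exists $k'\in\R^n$ such that
$$|k'-k|\le C_0E(x,r;k)\quad\text{and}\quad E(x,\tau r;k')\le\frac12E(x,r;k)+C_0G(x,r).$$
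\end{lemma}

\begin{proof}
The number $\tau$ is specified at the end. Suppose that, for each $l\in\mathbb N$, the assertion with $C_0=l$ fails for some $k_l,x_l,r_l$. Then $r_l\to\infty$ and $\ve_l:=E(x_l,r_l;k_l)\to0$. Since $k'=k_l$ does not work,
$$lG(x_l,r_l)<E(x_l,\tau r_l;k_l)\le\tau^{-n/2}\ve_l.$$
Thus $\ve_l>0$ and $G(x_l,r_l)=o(\ve_l)$. For $y\in B_1$, let
$$\varphi_l(y):=\frac{\theta(x_l+r_ly)-r_lk_l\cdot y-t_l}{r_l\ve_l},\qquad
\eta_l(y):=\frac{h_{k_l}(x_l+r_ly)}{\ve_l},$$
where $t_l$ is chosen so that $\varphi_l$ has mean zero. Along a subsequence, $k_l\to k\in\cK$, $\eta_l\rightharpoonup\eta$ in $L^2(B_1)$, and $\varphi_l\to\varphi$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The norm $\|\varphi\|_{H^1(B_1)}$ is bounded in terms of $n$ alone. Also, $\rho^2(x_l+r_l\,\cdot)\to1-|k|^2$ in $L^2(B_1)$.

Dividing \eqref{e1} by $\ve_l$, rescaling, and passing to the limit, we get
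$$\dv\left[\left(1-|k|^2\right)\nabla\varphi-\eta k\right]=0.$$
We do the same in \eqref{e2}, after writing $\Delta\rho/\rho=\dv(\nabla\rho/\rho)+|\nabla\rho|^2/\rho^2$. The divergence term becomes $r_l^{-1}$ times the divergence of a field bounded in $L^2(B_1)$. The two quadratic terms are $O(\ve_l)$ in $L^1(B_1)$, and the term coming from $H$ tends to $0$ in $L^2(B_1)$. Hence $\eta=2k\cdot\nabla\varphi$, and therefore
$$\left(1-|k|^2\right)\Delta\varphi-2(k\cdot\nabla)^2\varphi=0\quad\text{in }B_1.$$
This equation has constant coefficients. It is elliptic, uniformly in $k\in\cK$, because $1-3|k|^2\ge c$. So, with $C$ independent of $\tau$,
$$|\nabla\varphi(0)|\le C\quad\text{and}\quad|\varphi(y)-\varphi(0)-\nabla\varphi(0)\cdot y|\le C|y|^2\quad\text{on }B_{1/2}.$$

Put $k_l':=k_l+\ve_l\nabla\varphi(0)$. For large $l$, this vector lies in a fixed closed ball of admissible vectors slightly larger than $\cK$. Apply \eqref{cac} with centre $x_l$, radius $\tau r_l$, and vector $k_l'$. Since $|h_{k_l'}-h_{k_l}|\le C\ve_l$, the term containing $h_{k_l'}$ is at most $C_\tau r_l^{-2}\ve_l^2$. The term containing $G$ is $o(\ve_l^2)$. It follows that
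$$\limsup_{l\to\infty}\frac{E(x_l,\tau r_l;k_l')^2}{\ve_l^2}
\le\frac C{\tau^2}\fint_{B_{2\tau}}|\varphi(y)-\varphi(0)-\nabla\varphi(0)\cdot y|^2\,dy\le C_1\tau^2,$$
where $C_1$ is independent of $\tau$ and of the sequences. If $\tau$ is fixed with $C_1\tau^2<1/4$, then $k_l'$ has both required properties for large $l$, a contradiction.
\end{proof}

\begin{proposition}\label{plip}
There exist positive constants $\ve_0$, $r_0$, and $C$ such that, for any $k\in\cK$, $x\in\R^n$, and $r_0\le r\le R$,
\begin{equation}\label{lip}
E(x,r;k)\le CS\quad\text{whenever}\quad S:=E(x,R;k)+\int_r^{2R}G(x,s)\,\frac{ds}s\le\ve_0.
\end{equation}
In particular, if $|x_l|\to\infty$, $r_0\le r_l\le|x_l|/4$, $k_l\in\cK$, and $E(x_l,r_l;k_l)\to0$, then, for large $l$,
\begin{equation}\label{far}
E(x_l,r_0;k_l)\le CE(x_l,r_l;k_l)+C\frac{\log|x_l|}{|x_l|}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\tau$ and $C_0$ from Lemma \ref{lstep}, applied to a strictly larger closed ball $\cK'$ of admissible vectors, and let $r_0:=C_0$. Let $R_l:=\tau^lR$, and let $N$ be the largest integer with $R_N\ge r$. The intervals $[R_l,2R_l]$ are disjoint, and $G(x,R_l)\le2^{n/2}G(x,s)$ for $s\in[R_l,2R_l]$. Hence $\sum_{l=0}^NG(x,R_l)\le CS$.

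Starting from $k^0:=k$, we construct $k^1,\dots,k^N$ such that the numbers $E_l:=E(x,R_l;k^l)$ satisfy
$$|k^{l+1}-k^l|\le C_0E_l\quad\text{and}\quad E_{l+1}\le\frac12E_l+C_0G(x,R_l).$$
If $k^0,\dots,k^b$ have been found, then summation gives
$$\sum_{l=0}^bE_l\le2E_0+2C_0\sum_{l=0}^NG(x,R_l)\le CS\quad\text{and}\quad|k^b-k|\le CS,$$
with $C$ independent of $b$. For $\ve_0$ small, this ensures that $k^b\in\cK'$ and $E_b\le1/C_0$, so Lemma \ref{lstep} supplies $k^{b+1}$ when $b<N$. Since $\tau R_N<r\le R_N$, \eqref{lipk} now yields
$$E(x,r;k)\le\tau^{-n/2}\left(E_N+3|k^N-k|\right)\le CS.$$
Finally, \eqref{far} follows from \eqref{lip}, because $G(x,s)\le C/|x|$ for $s\le|x|/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
For $s\ge2$, we have $G(0,s)^2\le Cs^{-n}(1+d^2\log s)$. Apply \eqref{lip} with $x=0$ and $r$ large, and let $R\to\infty$ along a sequence on which $E(0,R;k)\to0$. We obtain $E(0,r;k)^2\le Cr^{-n}(1+d^2\log r)$. Hence
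\begin{equation}\label{log}
\int_{B_r}e_k\,dx\le C\left(1+d^2\log r\right)\quad\text{for all large }r,
\end{equation}
and consequently
\begin{equation}\label{sph}
\liminf_{R\to\infty}R\int_{\partial B_R}e_k\le Cd^2.
\end{equation}
By \eqref{GL}, the stress tensor
$$T:=\operatorname{Re}(\nabla u\otimes\nabla\overline u)-W\,\mathrm I,\qquad W:=\frac12|\nabla u|^2+\frac14(1-v)^2,$$
is divergence-free.

Assume first that $k=0$. Integrating $\dv(Tx)=\operatorname{tr}T$ gives the Pohozaev identity
$$\int_{B_R}\left[\frac{n-2}2|\nabla u|^2+\frac n4(1-v)^2\right]dx=-R\int_{\partial B_R}T\nu\cdot\nu\le CR\int_{\partial B_R}e_0.$$
By \eqref{sph}, $1-v\in L^2(\R^n)$. If $n\ge3$, then $d=0$, so the integrand on the left vanishes and $u$ is constant.

Assume next that $k\ne0$. If $d=0$, then \eqref{log} gives $e_k\in L^1(\R^n)$. It thus remains to prove that $d=0$ when $n=2$, which we do by the classical Kutta--Joukowski computation of the lift. Put $q:=p-k$ and $j_0:=(1-|k|^2)k$. On $\Omega_{2R_0}$, the quantities $q$, $h_k$, $\nabla\rho$, and $j-j_0$ are $O(e_k^{1/2})$, and $T=\nabla\rho\otimes\nabla\rho+j\otimes p-W\,\mathrm I$. In the expansion of $W$, the terms linear in $h_k$ cancel, so $W=W_0+j_0\cdot q+O(e_k)$ with $W_0$ constant. Therefore
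\begin{align*}
T\nu&=(j\cdot\nu)k-W_0\nu+(j_0\cdot\nu)q-(j_0\cdot q)\nu+O(e_k)\\
&=(j\cdot\nu)k-W_0\nu+(q\cdot\nu^\perp)j_0^\perp+O(e_k).
\end{align*}
The integrals of $T\nu$, $j\cdot\nu$, and $\nu$ over $\partial B_R$ vanish. Hence $2\pi|d||j_0|\le C\int_{\partial B_R}e_k$, and \eqref{sph} forces $d=0$.

In both cases, $1-|k|^2-v$ is Lipschitz and square integrable, so it tends to $0$ at infinity.
\end{proof}

\section{Rescaled limits and proof of Proposition \ref{pB}}\label{s5}

Proposition \ref{pB} is the case $x_l=0$ of the following lemma, since $m>2/3$ implies $1-m<1/3$. Arbitrary centres and the value $m=2/3$ are needed in Section \ref{s6}. We use the standard \emph{logarithmic cutoffs} in the plane: Lipschitz functions $\zeta_R$ with compact support, equal to $1$ on $B_R$, such that $\int_{\R^2}|\nabla\zeta_R|^2\to0$ as $R\to\infty$.

\begin{lemma}\label{lblow}
Assume that $m>2/3$, or that $n=2$ and $m=2/3$. Let $x_l\in\R^n$ and $r_l\to\infty$. Then there exist a subsequence and a vector $k$ with $|k|^2\le1-m$ such that $\fint_{B_{r_l}(x_l)}|h_k|\to0$. If $|k|^2<1/3$, then also $E(x_l,r_l;k)\to0$.
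\end{lemma}

\begin{proof}
Along a subsequence, $[\theta(x_l+r_l\,\cdot)-\theta(x_l)]/r_l$ converges locally uniformly to a Lipschitz function $\Theta$. For each of the finitely many bounded functions $f$ used below, we may assume that $f(x_l+r_l\,\cdot)$ has a weak-$*$ limit $\langle f\rangle$ in $L^\infty(\R^n)$. Then $\langle\nabla\theta\rangle=\nabla\Theta$, and $\langle f\rangle=0$ if $f$ tends to $0$ at infinity.

\emph{Step 1: a bound for $\nabla\Theta$.} Since $(\Delta\rho)(x_l+r_l\,\cdot)\to0$ as distributions, \eqref{sys} gives $\langle\rho|\nabla\theta|^2\rangle=\langle\rho-\rho^3\rangle$. The derivative of $t-t^3$ is at most $-1$ for $t\ge\sqrt m$. Hence, wherever $\rho\ge\sqrt m$,
$$\rho|\nabla\theta|^2\ge\sqrt m\,|\nabla\theta|^2\quad\text{and}\quad\rho-\rho^3\le\sqrt m\,(1-m)-\left|\rho-\sqrt m\right|.$$
Elsewhere, these inequalities hold up to the error $C(\sqrt m-\rho)_+$, which tends to $0$ at infinity. As $|\nabla\Theta|^2\le\langle|\nabla\theta|^2\rangle$, we deduce that, almost everywhere,
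\begin{equation}\label{slope}
|\nabla\Theta|^2+m^{-1/2}\left\langle\left|\rho-\sqrt m\right|\right\rangle\le1-m\le\frac13.
\end{equation}

\emph{Step 2: the equation for $\Theta$.} Let $A(k):=(1-|k|^2)k$. We claim that $\langle\rho^2\nabla\theta\rangle=A(\nabla\Theta)$ almost everywhere. Almost everywhere on the set $\{|\nabla\Theta|^2=1/3\}$, \eqref{slope} gives $m=2/3$ and $\langle|\rho-\sqrt m|\rangle=0$. There, $\langle\rho^2\nabla\theta\rangle=\frac23\nabla\Theta=A(\nabla\Theta)$.

Now let $y_0$ be a Lebesgue point of $\langle\rho^2\nabla\theta\rangle$ at which $\Theta$ is differentiable and $k:=\nabla\Theta(y_0)$ satisfies $|k|^2<1/3$. Then $k$ is admissible, and \eqref{cac} gives, for $s>0$,
\begin{equation}\label{loc}
\limsup_{l\to\infty}E(x_l+r_ly_0,sr_l;k)^2\le\frac C{s^2}\fint_{B_{2s}(y_0)}|\Theta(y)-\Theta(y_0)-k\cdot(y-y_0)|^2\,dy.
\end{equation}
The right-hand side tends to $0$ with $s$. Since $|\rho^2\nabla\theta-A(k)|\le|q_k|+|h_k|$, the averages of $\langle\rho^2\nabla\theta\rangle$ over $B_s(y_0)$ tend to $A(k)$. This proves the claim. By \eqref{sys}, $\dv A(\nabla\Theta)=0$ on $\R^n$.

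\emph{Step 3: $\Theta$ is affine.} Fix $z\in\R^n$. The bounded Lipschitz function $w:=\Theta(\cdot+z)-\Theta$ solves $\dv(M\nabla w)=0$, where
$$M(y):=\int_0^1DA\big((1-t)\nabla\Theta(y)+t\nabla\Theta(y+z)\big)\,dt.$$
The symmetric matrix $DA(k)$ has the eigenvalues $1-|k|^2$ and $1-3|k|^2$. Thus $(3m-2)\mathrm I\le M\le\mathrm I$ by \eqref{slope}.

If $m>2/3$, then $w$ is constant by Moser's Liouville theorem \cite{moser}: a bounded entire weak solution of a uniformly elliptic equation $\dv(M\nabla w)=0$ with bounded measurable coefficients is constant. If $n=2$ and $m=2/3$, we argue as in \cite{bcn}. Testing with $\zeta_R^2w$ gives
$$\int\zeta_R^2M\nabla w\cdot\nabla w\le4\|w\|_{L^\infty}^2\int|\nabla\zeta_R|^2\to0.$$
At a point where $\nabla w\ne0$, the interior of the segment defining $M$ lies in $\{|k|^2<1/3\}$, so $M$ is positive definite. Hence $w$ is again constant.

Since $z$ is arbitrary, $\nabla\Theta$ equals a constant $k$, and $|k|^2\le1-m$. If $|k|^2<1/3$, then \eqref{loc} with $y_0=0$ and $s=1$ gives $E(x_l,r_l;k)\to0$. If $|k|^2=1/3$, then $h_k=m-\rho^2$, and the conclusion follows from \eqref{slope}.
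\end{proof}

\section{The threshold value: proof of Theorem \ref{t4}}\label{s6}

For (i), we use the system satisfied by the derivatives of the amplitude and the phase, as in \cite{lyyyz,cwyy}. An explicit supersolution takes the place of the smallness used there.

\begin{proof}[Proof of Theorem \ref{t4}{\rm(i)}]
As $u$ has no zeros, we may take $\rho=|u|$, and \eqref{amp} holds on $\R^2$. Let $\rho_*:=\sqrt{2/3}$ and $\phi:=\frac43\rho_*-\rho$, so that $\phi\ge\frac43\rho_*-1>0$. Define $V:=3\rho^2-1-3|p|^2-\Delta\phi/\phi$. By \eqref{amp},
$$\phi V=4(\rho-\rho_*)|p|^2+\left(4\rho_*\rho^2-2\rho^3-\frac43\rho_*\right).$$
The last bracket vanishes at $\rho=\rho_*$, and its derivative in $\rho$ is $6\rho\phi>0$. Thus $V\ge0$.

Fix $\ell\in\{1,2\}$, and let $a:=\partial_\ell\rho$, $b:=p_\ell$, and $\eta:=a/\phi$. Since $p$ is curl-free, the divergence-free field $Y:=\partial_\ell j$ equals $\rho^2\nabla b+2\rho ap$. This and the derivative of \eqref{amp} give
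$$\dv(bY)=\frac{|Y|^2}{\rho^2}-\frac{2a}\rho\,p\cdot Y,\qquad
\Delta a=\left(3\rho^2-1-3|p|^2\right)a+\frac2\rho\,p\cdot Y.$$
Let $Z:=bY+\phi^2\eta\nabla\eta$. Using $\dv(\phi^2\nabla\eta)=\phi\Delta a-a\Delta\phi$, we obtain
$$\dv Z=\frac{|Y|^2}{\rho^2}+\phi^2|\nabla\eta|^2+Va^2\ge D:=|Y|^2+\phi^2|\nabla\eta|^2.$$
Since $b$ and $\eta$ are bounded, $|Z|\le C\sqrt D$. Testing with $\zeta_R^2$ gives $\int\zeta_R^2D\le C\int|\nabla\zeta_R|^2$, and so $D\equiv0$. Therefore $j$ and $\nabla\log\phi$ are constant. As $\log\phi$ is bounded, $\rho$ is constant, and hence so is $p$. By \eqref{amp}, $\rho^2=1-|p|^2$, and $u$ is a plane wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm(ii)}]
Apply Lemma \ref{lblow} with $x_l=0$ and any radii tending to infinity. The case $|k|^2<1/3$ cannot occur, since Proposition \ref{pA} would then give $m=1-|k|^2>2/3$. Hence
\begin{equation}\label{sonic}
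\fint_{B_R}\left|\rho^2-\frac23\right|dx\to0\quad\text{as }R\to\infty.
\end{equation}
Suppose that $v(x_l)\to L>2/3$ for some points with $|x_l|\to\infty$. Put $\mu_l(r):=\fint_{B_r(x_l)}\rho^2$. By Proposition \ref{pmax} and (i), after passing to a subsequence, $u(x_l+\cdot)$ converges locally uniformly to a plane wave. Thus $\mu_l(r)\to L$ uniformly for bounded $r$. On the other hand, $\mu_l(|x_l|/4)\to2/3$ by \eqref{sonic}.

Fix $L'\in(2/3,L)$. For large $l$, there exists $r_l\in(1,|x_l|/4)$ with $\mu_l(r_l)=L'$, and necessarily $r_l\to\infty$. The vector $k$ given by Lemma \ref{lblow} for these balls satisfies $1-|k|^2=L'$. So $k$ is admissible and $E(x_l,r_l;k)\to0$ along a subsequence. By \eqref{far}, $E(x_l,r_0;k)\to0$. Hence $\mu_l(r_0)\to L'\ne L$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{pC}}\label{s7}

In this section, $n=2$ and $m>0$. We need the following standard facts on quasiconformal maps; see \cite[Chapters 3 and 5]{aim}.

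\begin{lemma}\label{lqc}
Let $K\ge1$ and let $\beta:\CC\to\CC$ be measurable with $|\beta|\le(K-1)/(K+1)$.
\begin{enumerate}
\item[\rm(i)] There is a unique homeomorphism $\chi\in W^{1,2}_{\rm loc}$ of $\CC$ that fixes $0$ and $1$ and solves $\overline\partial\chi=\beta\,\partial\chi$. Every continuous $W^{1,2}_{\rm loc}$ solution of this equation on a domain has the form $\Phi\circ\chi$ with $\Phi$ holomorphic.
\item[\rm(ii)] For $x,y,z\in\CC$ with $z\ne x$, and with $t:=|y-x|/|z-x|$,
\begin{equation}\label{qs}
|\chi(y)-\chi(x)|\le C_K\max\left\{t^K,t^{1/K}\right\}|\chi(z)-\chi(x)|.
\end{equation}
\item[\rm(iii)] If coefficients $\beta_l$ satisfy the same bound and tend to $0$ almost everywhere, then the corresponding maps in {\rm(i)} converge locally uniformly to the identity.
\end{enumerate}
\end{lemma}

Since $j$ is bounded and divergence-free, $j^\perp=\nabla\omega$ for a Lipschitz function $\omega$ on $\R^2$. On $\Omega_{2R_0}$, consider the locally defined function $f:=\vartheta+i\omega$, whose branches differ by real constants. From $j=\rho^2p$, we get
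$$2\,\overline\partial f=\left(1-\rho^2\right)(p_1+ip_2),\qquad2\,\partial f=\left(1+\rho^2\right)(p_1-ip_2).$$
Let $\beta:=\overline\partial f/\partial f$ at the points of $\Omega_{2R_0}$ where $p\ne0$, and $\beta:=0$ elsewhere. Then
\begin{equation}\label{beta}
|\beta|\le\frac{1-\rho^2}{1+\rho^2}\le h_0.
\end{equation}
So Lemma \ref{lqc} applies with $K:=2/m$, and locally $f=\Phi\circ\chi$. The derivative $\Lambda:=\Phi'$ does not depend on the branch. It is a holomorphic function on $\chi(\Omega_{2R_0})$, which is a neighbourhood of infinity.

By \eqref{qs}, $|x|\le C|\chi(x)|^K$ for $|x|\ge1$. Thus the single-valued harmonic function $\operatorname{Im}\Phi=\omega\circ\chi^{-1}$ grows at most polynomially. So does $|\Lambda|=|\nabla\operatorname{Im}\Phi|$, by the interior gradient estimate. Consequently,
\begin{equation}\label{pole}
\Lambda\equiv0\quad\text{or}\quad\Lambda(\xi)=\alpha\xi^N(1+o(1))\quad\text{as }\xi\to\infty,
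\end{equation}
for some $\alpha\in\CC\setminus\{0\}$ and $N\in\mathbb Z$. For $|x|$ large and $r>0$, define
$$\sigma(x,r):=|\Lambda(\chi(x))|\,\frac{|\chi(x+r)-\chi(x)|}r,\qquad
\chi_{x,r}(y):=\frac{\chi(x+ry)-\chi(x)}{\chi(x+r)-\chi(x)}.$$
The number $\sigma(x,r)$, which is continuous in $r$, serves as the slope of $f$ on $B_r(x)$. The map $\chi_{x,r}$ is the one that Lemma \ref{lqc}(i) associates with $\beta(x+r\,\cdot)$.

\begin{lemma}\label{lsig}
The function $\sigma$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\sigma(x,r)\le C(r/s)^K\sigma(x,s)$ whenever $0<s\le r$.
\item[\rm(ii)] If $|x_l|\to\infty$ and $r_l/|x_l|\to0$, then there exist complex numbers $\gamma_l$ of modulus one such that, locally uniformly in $y$,
$$f(x_l+r_ly)-f(x_l)=r_l\,\sigma(x_l,r_l)\left[\gamma_l\,\chi_{x_l,r_l}(y)+o(1)\right].$$
Here $f$ is any branch on $B_{|x_l|/2}(x_l)$.
\item[\rm(iii)] If $u$ is not $0$-flat, then $\liminf_{|x|\to\infty}\sigma(x,|x|)>0$.
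\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows at once from \eqref{qs}.

For (ii), fix $L>0$. By \eqref{qs} with $z=0$, the set $\chi(B_{Lr_l}(x_l))$ lies in a disc with centre $\xi_l:=\chi(x_l)$ and radius $o(|\xi_l|)$. On this disc, $\Lambda=\Lambda(\xi_l)(1+o(1))$ by \eqref{pole}, and $\Lambda$ has a primitive $\Phi$. The function $f-\Phi\circ\chi$ is constant on $B_{Lr_l}(x_l)$. Hence, uniformly for $|y|<L$,
$$f(x_l+r_ly)-f(x_l)=\Lambda(\xi_l)\left[\chi(x_l+r_ly)-\chi(x_l)\right](1+o(1)).$$
By \eqref{qs}, the maps $\chi_{x_l,r_l}$ are uniformly bounded on $B_L$, and (ii) follows.

For (iii), suppose that $R_l:=|x_l|\to\infty$ and $\sigma(x_l,R_l)\to0$. By \eqref{qs}, $|\chi(x_l)|\le C|\chi(x_l+R_l)-\chi(x_l)|$, so $|\Lambda(\chi(x_l))||\chi(x_l)|=o(R_l)$. Fix $y\ne0$ and put $z_l:=R_ly$. By \eqref{qs}, $|\chi(z_l)|$ is comparable to $|\chi(x_l)|$, with constants depending on $y$. Also by \eqref{qs}, there exists $\delta\in(0,1/2)$, depending only on $K$, such that $\chi$ maps $B_{\delta|z_l|}(z_l)$ into the disc with centre $\chi(z_l)$ and radius $|\chi(z_l)|/2$. On that disc, $|\Lambda|\le C_y|\Lambda(\chi(x_l))|$ by \eqref{pole}.

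It follows that the oscillation of $f$ on $B_{\delta|z_l|}(z_l)$ is $o(R_l)$. By \eqref{ext}, the same holds for $\theta$. Thus every locally uniform limit of the uniformly Lipschitz functions $\theta(R_l\,\cdot)/R_l$ is locally constant on $\R^2\setminus\{0\}$, and hence vanishes identically. Now \eqref{cac} gives $E(0,R_l;0)\to0$, so $u$ is $0$-flat. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pC}]
Suppose that $u$ is not $0$-flat. By \eqref{hyp}, there exist points $x_l$ with $|x_l|\to\infty$ and $|u(x_l)|\to1$. Fix a ball $\cK$ as in Section \ref{s3}, and let $r_0$ be as in Proposition \ref{plip}. By Proposition \ref{pmax} and \eqref{ext}, $E(x_l,r_0;0)\to0$ and $f(x_l+1)-f(x_l)\to0$. Lemma \ref{lsig}(ii), with $r_l=1$ and $y=1$, then shows that $\sigma_l:=\sigma(x_l,1)\to0$. Choose positive numbers $\ve_l$ tending to $0$ so slowly that
\begin{equation}\label{slow}
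E(x_l,r_0;0)+\sigma_l^{1/(K+1)}+\frac{\log|x_l|}{|x_l|}=o(\ve_l).
\end{equation}

By Lemma \ref{lsig}(iii), $\sigma(x_l,1)<\ve_l<c\le\sigma(x_l,|x_l|)$ for large $l$. Hence there exists $r_l\in(1,|x_l|)$ with $\sigma(x_l,r_l)=\ve_l$. Lemma \ref{lsig}(i) gives $c\le C(|x_l|/r_l)^K\ve_l$ and $\ve_l^{K+1}\le C(r_l\ve_l)^K\sigma_l$. In view of \eqref{slow}, these imply
\begin{equation}\label{scales}
r_l/|x_l|\to0\quad\text{and}\quad r_l\ve_l\to\infty.
\end{equation}
Write $\chi_l:=\chi_{x_l,r_l}$. On $B_{|x_l|/2}(x_l)$, we have $|\nabla\theta-\nabla\vartheta|\le C/|x_l|=o(\ve_l)$. Taking real parts in Lemma \ref{lsig}(ii), we therefore obtain, locally uniformly in $y$,
\begin{equation}\label{shape}
\theta(x_l+r_ly)-\theta(x_l)=r_l\ve_l\left[\operatorname{Re}\left(\gamma_l\chi_l(y)\right)+o(1)\right].
\end{equation}

The maps $\chi_l$ are locally uniformly bounded. So \eqref{shape} and \eqref{cac} with $k=0$ give $E(x_l,Lr_l;0)\to0$ for every $L>0$. By \eqref{beta}, $\beta(x_l+r_l\,\cdot)\to0$ in $L^2_{\rm loc}$, and hence almost everywhere along a subsequence. By Lemma \ref{lqc}(iii), $\chi_l(y)\to y$ locally uniformly.

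Define $k_l\in\R^2$ by $k_l\cdot y=\ve_l\operatorname{Re}(\gamma_ly)$. Then $|k_l|=\ve_l$, so $k_l\in\cK$ for large $l$, and \eqref{shape} becomes
$$\theta(x_l+r_ly)-\theta(x_l)-r_lk_l\cdot y=o(r_l\ve_l)\quad\text{uniformly for }y\in B_2.$$
Using \eqref{cac} with $k=k_l$, together with \eqref{slow} and \eqref{scales}, we find that
$$E(x_l,r_l;k_l)^2\le o\left(\ve_l^2\right)+Cr_l^{-2}+C|x_l|^{-2}=o\left(\ve_l^2\right).$$
By \eqref{far} and \eqref{slow}, $E(x_l,r_0;k_l)=o(\ve_l)$. The triangle inequality in $L^2(B_{r_0}(x_l))$ finally gives
$$\ve_l=|k_l|\le E(x_l,r_0;k_l)+E(x_l,r_0;0)=o(\ve_l).$$
This contradiction proves Proposition \ref{pC}.
\end{proof}

\end{document}
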